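\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\E}{{\cal E}}
\newcommand{\F}{{\cal F}}
\newcommand{\G}{{\cal G}}
\newcommand{\hR}{\hat R}

\begin{document}

\begin{titlepage}
\rightline{Claude. Autonomous unpublished manuscript}
\vspace{2cm}
\begin{center}
{\large\bf Induced Curvature in Brane Worlds to All Orders in $\alpha'$:\\[2mm]
Surface Terms, the Equivalence Theorem\\[2mm]
and the Independent Brane Couplings}
\end{center}
\vspace{1.5cm}

\begin{abstract}
We consider a backreacting $Z_2$ brane in a graviton-dilaton effective action
with arbitrary higher-derivative corrections. To all orders in $\alpha'$, and
with no ansatz for the fields, we construct the surface terms and junction
conditions, and prove the equivalence theorem for unrestricted local field
redefinitions. Every brane action is equivalent to an intrinsic one, from
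which all multiples of the Hamiltonian constraint can be removed by displacing
the brane. For a parity-even brane without matter we prove that this is the
only redundancy at fixed bulk fields. The curvature induced in passing to the
Gauss-Bonnet scheme is found to be independent of the redefinition
coefficients, and it does not define an independent crossover scale.
\end{abstract}
\end{titlepage}

\section{Introduction}

Brane worlds describe our universe as a hypersurface in a higher-dimensional
bulk. Four-dimensional gravity can emerge on it from the warping of the
bulk~\cite{RS}, or from a localized curvature term, whose coefficient defines
a crossover length~\cite{DGP}. If the bulk descends from string theory, its
action contains an infinite series of $\alpha'$ corrections, many of which can
be changed at will by local field redefinitions~\cite{MT}. At first order this
freedom is usually spent on reaching the Gauss-Bonnet
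combination~\cite{Zwiebach}, for which the surface term and the junction
conditions are known~\cite{Myers,Davis}.

Mavromatos and Papantonopoulos~\cite{MP} asked what these redefinitions do to
the brane. They worked at order $\alpha'$, on warped backgrounds, with
$\delta g_{\mu\nu}\propto b_1R_{\mu\nu}+b_2g_{\mu\nu}R$, and found surface
terms which induce curvature and tension. Since their result depends on $b_1$
and $b_2$, they concluded that the crossover scale is a new, undetermined
parameter, and that physical quantities on the brane depend on the scheme.

To settle this question one has to compare schemes in which no junction
conditions are available. A generic higher-derivative action has no analogue
of the Gibbons-Hawking-York (GHY) term~\cite{noGHY}. The recent distributional
analysis of general gravitational theories~\cite{Senovilla} requires the
extrinsic curvature to be continuous, outside Einstein and $F(R)$ gravity, and
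so excludes a Randall-Sundrum brane. For quasi-topological theories junction
conditions have been obtained in spherical symmetry~\cite{QT}. For boundaries
on which the fields are prescribed, perturbative surface terms have been found
for four-derivative actions~\cite{CLS}, and it has been proposed that only a
restricted class of redefinitions is allowed~\cite{Garousi}.

Closest to our approach are the effective field theory treatments of thin
branes. Lewandowski and Sundrum~\cite{LS} absorbed the singular effects of
higher derivatives into brane potentials, for Poincar\'e-invariant
configurations. Del Aguila, P\'erez-Victoria and Santiago~\cite{APS} removed
brane operators with normal derivatives for free fields. Corley, Lowe and
Ramgoolam~\cite{CLR} studied the ambiguities of the Einstein term on a probe
D-brane at order $\alpha'$. An all-orders variational principle is known for
conical defects of codimension two~\cite{DM}. We borrow two further ideas: the
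perturbative reduction of the order of field equations~\cite{reduction}, and
the compensation of a shift of the brane by a Hamilton-Jacobi flow of its
couplings~\cite{dBVV,LMS}.

In this work we treat the fully nonlinear problem, to all orders in $\alpha'$.
We obtain three results which, to our knowledge, are new. (A)~Every effective
action has a surface term, given by an explicit recursion, with which its
variation yields exactly as many junction conditions as in the two-derivative
theory. (B)~This property, and the set of solutions, are preserved by all
local redefinitions. (C)~For a brane without matter, the inequivalent
parity-even couplings are precisely the intrinsic Lagrangians, modulo total
derivatives and multiples of the Hamiltonian constraint. We then return to the
action of~\cite{MP}. Curvature is indeed induced in the Gauss-Bonnet scheme,
but its coefficient is fixed by the tension and the Riemann-squared coupling.

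\section{Effective Actions with Branes, Surface Terms and Junction Conditions
to All Orders}

We work on one side $M$ of a $Z_2$-symmetric timelike brane
$\Sigma=\partial M$, and drop the overall factor $2M_s^3$. The action is
\begin{align}
S&=\int_M\!\sqrt{-g}\,L+\int_\Sigma\!\sqrt{-h}\,\Lambda~,\nonumber\\
L&=R-\tfrac12(\nabla\phi)^2-V(\phi)+\sum_{n\ge1}\ell^nL_n~,\qquad
\Lambda=2K+\Lambda_0+\sum_{n\ge1}\ell^n\Lambda_n~,\label{action}
\end{align}
with $\ell=\sqrt{\alpha'}$. The signature is mostly plus and spheres have
positive curvature. The induced metric is $h_{ij}$, with derivative $D_i$ and
curvature $\hR_{ijkl}$, and $\Box=D^iD_i$. The extrinsic curvature $K_{ij}$
refers to the outward normal.

An expression is {\it local} if, at each order in $\ell$, it is a covariant
polynomial in curvatures and derivatives of the fields, with coefficients
analytic in $\phi$. It is {\it intrinsic} if it involves only $h_{ij}$,
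$\phi|_\Sigma$, the brane matter fields $\chi$, and tangential derivatives.
The term $\Lambda_0$ is local and intrinsic. The $L_n$ and $\Lambda_n$ are
arbitrary local scalars, and $\Lambda_n$ may contain $K_{ij}$ and any number
of normal derivatives. All fields and equations are formal power series in
$\ell$.

Near the brane we use Gaussian coordinates, $ds^2=dy^2+h_{ij}dx^idx^j$ with
$y\le0$. We write $q=(h_{ij},\phi)$ and $q_m=\partial_y^mq|_\Sigma$, so that
$q_1=(2K_{ij},\partial_y\phi)$, and we denote the intrinsic fields by
$u=(q_0,\chi)$. Any variation of $\psi=(g_{\mu\nu},\phi)$ preserves the
Gaussian form up to a diffeomorphism which fixes $\Sigma$ pointwise. Hence,
after integration by parts,
\begin{equation}
\delta S=\int_M\!\sqrt{-g}\;\E\cdot\delta\psi+\Theta~,\qquad
\Theta=\int_\Sigma\!\sqrt{-h}\,\Big(\sum_{m\ge0}P_m\cdot\delta q_m
+P_\chi\cdot\delta\chi\Big)~,\label{var}
\end{equation}
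where the sum is finite at each order. Nothing is held fixed on a brane, so
stationarity requires every $P_m$ to vanish. In general these are too many
conditions.

Let $\E_\parallel=(\E^{ij},\E_\phi)$, and let $\tau=(\tau^{ij},\tau_\phi)$ be
the variational derivative of $\Lambda_0$ with respect to $q_0$. The
two-derivative theory gives
\begin{align}
&P_0=-\G q_1+\tau+O(\ell)~,\qquad P_m=O(\ell)\quad(m\ge1)~,\nonumber\\
&\E_\parallel=\G\,\partial_y^2q+(\text{terms with at most first
$y$-derivatives})+O(\ell)~.\label{lead}
\end{align}
Here $\G$ acts as $\frac12(h^{ik}h^{jl}-h^{ij}h^{kl})$ on the metric and as
$1$ on the dilaton, and is invertible. The leading junction conditions are
thus $K_{ij}=\tau_{ij}-\frac13h_{ij}\tau^l{}_l$ and
$\partial_y\phi=\tau_\phi$. When they hold, the Gauss equation turns the
leading term of $2\E^{yy}$ into the intrinsic Hamiltonian constraint
(cf.~\cite{SMS})
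\begin{equation}
C=\hR-\tfrac12(D\phi)^2-V+\tau_{ij}\tau^{ij}-\tfrac13(\tau^i{}_i)^2
+\tfrac12\tau_\phi^2~.\label{C}
\end{equation}
By a brane {\it without matter} we mean that there are no fields $\chi$ and
that $\Lambda_0=-W(\phi)$. Then
\begin{equation}
K_{ij}=k\,h_{ij}~,\quad k=\frac W6~,\qquad C=\hR-\tfrac12(D\phi)^2-U~,\quad
U=V+\tfrac13W^2-\tfrac12W'^2~.\label{nomatter}
\end{equation}

We now look for local intrinsic expressions $Q_m[u]$, $m\ge1$, for all the
normal derivatives. Put $v_m=q_m-Q_m[u]$, and let $\Gamma$ be the set of brane
data on which all the $v_m$ vanish. Substituting
$\delta q_m=\delta Q_m+\delta v_m$ and integrating by parts along $\Sigma$, we
get
\begin{equation}
\Theta=\int_\Sigma\!\sqrt{-h}\,\Big(J\cdot\delta q_0+J_\chi\cdot\delta\chi
+\sum_{m\ge1}P_m\cdot\delta v_m\Big)~,\qquad
J=P_0+\sum_{m\ge1}\Big(\frac{\delta Q_m}{\delta q_0}\Big)^{\!\dagger}P_m~,
\label{J}
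\end{equation}
and similarly for $J_\chi$. The dagger denotes the adjoint of the linearized
operator. We determine the $Q_m$ by requiring, identically in $u$,
\begin{equation}
J|_\Gamma=0~,\qquad \partial_y^m\E_\parallel|_\Gamma=0\quad(m\ge0)~.
\label{defQ}
\end{equation}
Let $Q_m^{(N)}$ be the coefficient of $\ell^N$. Since $P_m=O(\ell)$ for
$m\ge1$, the first equation at order $\ell^N$ expresses $\G Q_1^{(N)}$ in
terms of lower orders. By (\ref{lead}), the others express
$\G Q_{m+2}^{(N)}$ in terms of lower orders and of
$Q_1^{(N)},\dots,Q_{m+1}^{(N)}$. Only the algebraic matrix $\G$ is ever
inverted, so (\ref{defQ}) has a unique solution, which is local and covariant.

We shall need a converse. The left-hand sides of (\ref{defQ}) vanish at $v=0$,
so away from $\Gamma$ they have the form
\[
J=-\G v_1+\ell\,[v]~,\qquad
\partial_y^m\E_\parallel|_\Sigma=\G v_{m+2}+[v_1,\dots,v_{m+1}]+\ell\,[v]~.
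\]
Each term in a bracket contains one of the indicated $v$'s, or a tangential
derivative of it. Suppose that $J$ and $\E_\parallel$ are $O(\ell^N)$, and
that all $v_m$ are $O(\ell^p)$ with $p<N$. These equations show in turn that
$v_1,v_2,\dots$ are $O(\ell^{p+1})$. Therefore
\begin{equation}
J,\ \E_\parallel=O(\ell^N)\quad\Longrightarrow\quad v_m=O(\ell^N)
\ \text{ for all }m~,\label{converse}
\end{equation}
and the same holds with $v_1$ in place of $J$.

We call a configuration a {\it solution} of $S$ if $\E=J=J_\chi=0$. By
(\ref{converse}) this is equivalent to
\begin{equation}
\E=0~,\qquad q_1=Q_1[u]~,\qquad J_\chi|_\Gamma=0~.\label{sol}
\end{equation}
These are the bulk equations, the corrected Israel conditions, and the matter
equations. Every stationary point of $S$ is a solution.

We call $S$ {\it admissible} if the lowest non-vanishing order of $\delta S$
never contains normal derivatives of the variation on $\Sigma$. That is, on
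any configuration for which $\delta S=O(\ell^N)$ in some region, one has
$P_m=O(\ell^{N+1})$ there for all $m\ge1$. For an admissible action every
solution is stationary. Indeed, if $\delta S=O(\ell^N)$ on a solution, then
(\ref{J}) gives $\delta S=O(\ell^{N+1})$, and we conclude by induction.

An arbitrary action is made admissible by the surface term
\begin{equation}
\boxed{\ \hat S=S-\int_\Sigma\!\sqrt{-h}\,\sum_{m\ge1}\bar P_m[u]\cdot
\big(q_m-Q_m[u]\big)~,\qquad \bar P_m=P_m|_\Gamma~.\ }\label{completion}
\end{equation}
To prove this, note that $J|_\Gamma$ and $J_\chi|_\Gamma$ are the coefficients
of $\Theta$ for variations tangent to $\Gamma$. A brane term which vanishes on
$\Gamma$ does not contribute to them. Since the solution of (\ref{defQ}) is
unique, it follows that
\begin{equation}
\text{a brane term of order $\ell$ or higher which vanishes on $\Gamma$ changes
neither $\Gamma$ nor (\ref{sol}).}\label{star}
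\end{equation}
In particular $\hat S$ and $S$ have the same $\Gamma$ and the same solutions.
For $m\ge1$ the coefficient of $\delta q_m$ in $\delta\hat S$ is
$P_m-\bar P_m=\ell\,[v]$. If $\delta\hat S=O(\ell^N)$, then (\ref{converse}),
applied to $\hat S$, shows that this coefficient is $O(\ell^{N+1})$. We have
thus shown:

\medskip\noindent
{\bf (A)} {\it For every action (\ref{action}), the completed action
(\ref{completion}) is admissible. To all orders in $\ell$, its stationary
points under unrestricted variations are exactly the solutions of
(\ref{sol}). If $S$ was already admissible, its stationary points are
unchanged.}
\medskip

No solutions of the two-derivative theory are lost in this way. We show this
for a brane without matter, which is the case needed in Section~4: {\it every
analytic pair $(h_{ij},\phi)$ with $C=0$ is, near any point, the leading brane
data of a solution to all orders.} Put
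${\cal C}=2\E^{yy}|_\Gamma=C+O(\ell)$. We solve ${\cal C}=0$ by a rescaling
$h\to e^{2\omega}h$, with $\omega=\sum_{n\ge1}\ell^n\omega_n$. Each order is
an equation $6\Box\omega_n+2U\omega_n=\text{(known)}$, to which the
Cauchy-Kovalevskaya theorem applies. By (\ref{lead}), the same theorem solves
$\E_\parallel=0$ order by order, with initial data $q_0$ and $Q_1[q_0]$. The
resulting brane data lie on $\Gamma$, by (\ref{converse}).

It remains to check the constraints. A diffeomorphism $\xi^i$ along $\Sigma$
leaves $S$ invariant and is tangent to $\Gamma$, so $\Theta=0$ for it.
Equation (\ref{var}) and the Bianchi identity
$2\nabla_\mu\E^{\mu\nu}=\E_\phi\nabla^\nu\phi$ then give
$\int_\Sigma\sqrt{-h}\,\E^{yi}\xi_i=0$. Thus $\E^{yi}$ and $\E^{yy}$ both
vanish on $\Sigma$. The Bianchi identity is a homogeneous first-order system
in $y$ for them, so they vanish in the bulk as well.

As an example, take the correction
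$\lambda(\phi)R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}$, with
$\lambda=O(\alpha')$. Since $R_{yiyj}=-\partial_yK_{ij}+K_{il}K^l{}_j$, its
variation contains $-8\lambda R^{yiyj}\delta K_{ij}$. This does not vanish
even on the Randall-Sundrum background. Without matter, the Gauss equation
gives the first-order term of (\ref{completion}) as
\[
8\int_\Sigma\!\sqrt{-h}\,\lambda\Big[\tfrac12D^i\phi D^j\phi
+\big(\tfrac13V+3k^2\big)h^{ij}-\hR^{ij}\Big]\big(K_{ij}-kh_{ij}\big)~.
\]
There is no conflict with the absence of a general GHY term~\cite{noGHY}. On a
Dirichlet boundary $K_{ij}$ is not a local function of $h_{ij}$, whereas on a
brane it is.

\section{Field Redefinitions, Brane Displacements and the Induced Action on
the Boundary}

To say what is induced on the brane we need a point of comparison. For a given
bulk Lagrangian we fix any reference brane Lagrangian
$\Lambda_{\rm ref}=2K+\Lambda_0+O(\ell)$, with action $S_{\rm ref}$. We define
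the {\it induced Lagrangian} of $S$ by
\begin{equation}
B[u]=(\Lambda-\Lambda_{\rm ref})|_\Gamma~.\label{B}
\end{equation}
By (\ref{star}), $S$ has the same solutions as
$S_{\rm ref}+\int_\Sigma\sqrt{-h}\,B$. All couplings to $K_{ij}$ and to normal
derivatives are thereby replaced by intrinsic ones, to all orders. If two
induced Lagrangians first differ by $\ell^NI$, the recursion (\ref{defQ})
shows that the junction conditions first differ by
\begin{equation}
\Delta Q_1=\ell^N\,\G^{-1}\frac{\delta I}{\delta q_0}~.\label{DQ}
\end{equation}

Consider now a local redefinition $\F(\psi)=\psi+\ell^NX+\dots$, with $N\ge1$.
The action $S\circ\F$ is again of the form (\ref{action}). Its variation at
$\psi$ is the variation of $S$ at $\F(\psi)$, composed with the linearization
of $\F$, which is $1+O(\ell)$. The lowest non-vanishing orders of the two
variations therefore coincide. Hence $S\circ\F$ is admissible if $S$ is, and
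$\F$ identifies their stationary points. No restriction on $X$ is needed.

The first change in the action is read off from (\ref{var}) and (\ref{lead}),
\begin{equation}
S\circ\F-S=\ell^N\!\int_M\!\sqrt{-g}\;E\cdot X
+\ell^N\!\int_\Sigma\!\sqrt{-h}\,(\tau-\G q_1)\cdot X+O(\ell^{N+1})~,
\label{change}
\end{equation}
where $E$ is the leading term of $\E$. The surface term vanishes on $\Gamma$
to this order. The set $\Gamma$ itself changes at order $\ell^N$, but this
affects (\ref{B}) only at order $\ell^{N+1}$, because
$\Lambda-\Lambda_{\rm ref}=O(\ell)$. So, with $\Lambda_{\rm ref}$ kept fixed,
$B$ is unchanged through order $\ell^N$.

This is where we differ from~\cite{MP}. The surface term found there,
proportional to $\frac12b_1+4b_2$, is the flux
$n^\mu(\nabla^\nu X_{\mu\nu}-\nabla_\mu X^\nu{}_\nu)$ produced by the Einstein
term. Its normal derivatives cancel against the variation of the GHY term,
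without which even the two-derivative action has no stationary points. The
remainder combines with the variation of the tension into the junction
condition in (\ref{change}).

There is a second kind of redefinition. Let $\epsilon=\ell^Nf+\dots$ be a
local scalar on the brane. Let $\F_\epsilon$ be the pull-back by the flow of
$\xi=\epsilon(x)\,\partial_y$, cut off away from $\Sigma$ and expanded in
$\ell$. We call $\F_\epsilon$ a {\it displacement}. By covariance,
$S\circ\F_\epsilon$ is the action $S$ with the brane at $y=\epsilon(x)$. Its
Taylor expansion has the same bulk Lagrangian and a new local brane
Lagrangian. The argument above used only $\F=1+O(\ell)$, so it applies here
too. With $\ell^NX={\cal L}_\xi\psi$, the Bianchi identity turns the bulk term
of (\ref{change}) into the brane term $2\epsilon E^{yy}$, which equals
$\epsilon C$ on $\Gamma$ at leading order. We conclude:

\medskip\noindent
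{\bf (B)} {\it If $S$ is admissible and $\F$ is any local redefinition or
displacement, then $S\circ\F$ is admissible, and $\F$ maps its solutions
one-to-one onto those of $S$, to all orders. At its first order $\ell^N$, a
bulk redefinition adds $E\cdot X$ to $L$ and nothing to $B$. A displacement
leaves $L$ unchanged and gives}
\begin{equation}
B\ \to\ B+\ell^NfC+O(\ell^{N+1})~.\label{shift}
\end{equation}

Applying (\ref{shift}) for $N=1,2,\dots$ we can remove any multiple of $C$
from $B$ at every order. The successive steps amount to one displacement,
followed by a diffeomorphism preserving $\Sigma$. If $\tau$ contains no
curvature, as for minimally coupled matter, then neither does $\hR-C$.
Substituting $\hR\to\hR-C$ everywhere changes $B$ by a multiple of $C$, up to
a divergence. Hence {\it the induced Lagrangian can be written, to all orders,
with no scalar curvature in it.}

\section{The Hamiltonian Constraint and the Independent Couplings on the
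Brane}

We now show that nothing else can be removed. In this section the brane has no
matter, and all expressions are parity even. We call an intrinsic scalar
{\it null} if it is a divergence plus a constant multiple of the Euler density
$\hR^2_{GB}$. We call it {\it trivial} if it is a null term plus $fC$, with
$f$ local. The {\it weight} of a term is its number of derivatives. We put
$C_2=\hR-\frac12(D\phi)^2$, which is $C$ for $U=0$. ``On $C=0$'' will mean on
all analytic solutions of that equation near a point.

The main task is to prove the following implication:
\begin{equation}
\frac{\delta(I-fC)}{\delta q_0}=0\ \text{ on }C=0
\quad\Longrightarrow\quad I=f'C+\text{null}~,\label{key}
\end{equation}
where $f'$ has weight at most $n-2$ if $I$ has weight at most $n$. We need
three preliminary facts.

\medskip
{\it (i) A local tensor of weight at most $n$ which vanishes on $C=0$ has the
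form $\sum_pA_p\cdot C_{(p)}$, where $C_{(p)}=D_{(i_1}\cdots D_{i_p)}C$ and
$A_p$ is local, of weight at most $n-p-2$.}

We use the constraints as coordinates, as is standard in local
cohomology~\cite{BBH}. In Riemann normal coordinates, local tensors are the
Lorentz-covariant polynomials in the Taylor coefficients of $h$ and $\phi$.
The tensor $C_{(p)}$ is a linear function of the coefficient of $h$ of order
$p+2$, plus a polynomial in lower coefficients of $h$ and in those of $\phi$.
This linear function is onto. Indeed, $\delta h_{ij}=2\omega\eta_{ij}$ gives
the gauge-invariant $\delta\hR=-6\Box\omega$, and $\Box$ maps homogeneous
polynomials of degree $p+2$ onto those of degree $p$.

Choose a Lorentz-invariant complement to its kernel for each $p$. Then the
$C_{(p)}$, together with the components along the kernels and the coefficients
of $\phi$, are new polynomial coordinates. We call the latter two sets
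{\it free}. If $C_{(p)}$ is given weight $p+2$, neither this change of
coordinates nor its inverse raises the weight. Any values of finitely many
free coordinates are attained on $C=0$: take polynomial fields with the
required Taylor coefficients, and correct the conformal factor at higher order
by the Cauchy-Kovalevskaya theorem. So the tensor vanishes when all $C_{(p)}$
do, and Taylor's formula in the $C_{(p)}$ proves (i).

It follows that the top-weight part of a tensor vanishing on $C=0$ vanishes on
$C_2=0$. Conversely, a homogeneous tensor vanishing on $C_2=0$ is the
top-weight part of one vanishing on $C=0$.

\medskip
{\it (ii) If $\delta(fC)/\delta h_{ij}$ vanishes on $C=0$, then so does $f$.
This holds for every $U$, and in particular for $C_2$.}

On $C=0$ we have
\begin{equation}
\frac{\delta(fC)}{\delta h_{ij}}=D^iD^jf-h^{ij}\Box f
-f\big(\hR^{ij}-\tfrac12D^i\phi D^j\phi\big)~.\label{static}
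\end{equation}
The vanishing of (\ref{static}) is a version of the equation for static
potentials, which generically has no solutions~\cite{BCS}; we give a direct
argument. Eliminating the trace, we get $D_iD_jf=fA_{ij}$, with
$A_{ij}=\hR_{ij}-\frac12D_i\phi D_j\phi-\frac13Uh_{ij}$. The integrability
condition
\[
D_l(fA_{ij})-D_i(fA_{lj})=[D_l,D_i]D_jf
\]
and its first derivative form a homogeneous linear system for the five numbers
$(f,D_if)$. At fixed $\phi$, its coefficients are polynomials in the free
coordinates.

Evaluate this system for constant $\phi$, on a product of two surfaces of
constant Gaussian curvatures $\kappa_1$ and $\kappa_2$. We choose
$2\kappa_1+2\kappa_2=U$ and $\kappa_1,\kappa_2\ne U/3$. Then $C=0$, and
$A_{ij}$ is covariantly constant and invertible. For $l$ in one factor and
$i,j$ in the other, the condition reads $A_{ij}D_lf=0$, so $D_lf=0$. Its
derivative gives $f=0$. The system has rank five at this point, and hence on a
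dense set of free coordinates. The polynomial $f$ vanishes on that set, and
(ii) follows.

\medskip
{\it (iii) If $I_n$ is homogeneous of weight $n$ and
$\delta I_n/\delta q_0=0$ on $C_2=0$, then $I_n=fC_2+\text{null}$, with $f$ of
weight $n-2$ (and $f=0$ if $n=0$).}

A constant rescaling of the metric gives
$\frac12(4-n)I_n=h_{ij}\,\delta I_n/\delta h_{ij}$, up to a divergence. For
$n\ne4$ the claim follows from (i) and integration by parts.

For $n=4$, there are nine parity-even four-derivative terms up to
divergences~\cite{Weinberg}. We arrange them as
\begin{align}
I_4={}&a_1\hR^2_{GB}+a_2\hR_{ij}\hR^{ij}+a_3(\Box\phi)^2
+a_4\hR^{ij}D_i\phi D_j\phi+a_5(D\phi)^2\Box\phi+a_6(D\phi)^4\nonumber\\
&+\big[a_7\Box\phi+a_8(D\phi)^2+a_9C_2\big]C_2~,\label{four}
\end{align}
where the $a_i$ are functions of $\phi$. The $a_9$ term has no variation on
$C_2=0$. We test the others on solutions of $C_2=0$ near an arbitrary constant
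$\phi_0$. Besides constant $\phi$, we use the families $\phi=\phi_0+t\zeta(x)$,
$h=h^{(0)}+O(t^2)$, where $\zeta$ is any analytic function and $h^{(0)}$ is
scalar-flat. They are obtained by solving for the conformal factor. Each test
uses the preceding ones.
\begin{enumerate}
\item For constant $\phi$ and a pp-wave with arbitrary profile $H$, the metric
variation is proportional to $a_2\,\partial_\perp^4H$. So $a_2=0$.
\item For constant $\phi$ and the Schwarzschild metric, the dilaton variation
is $a_1'\hR^2_{GB}$. So $a_1$ is constant, and its term is null.
\item For flat $h^{(0)}$, at order $t$, the dilaton and metric variations are
$2a_3\Box^2\zeta$ and $a_7(\partial^i\partial^j-\eta^{ij}\Box)\Box\zeta$. So
$a_3=a_7=0$.
\item For $h^{(0)}$ with $\hR_{ij}\neq0$, at order $t$, the dilaton variation
is $-2a_4\hR^{ij}D_iD_j\zeta$. So $a_4=0$.
\item For flat $h^{(0)}$, at order $t^2$, the two variations are
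$2a_5[(\partial_i\partial_j\zeta)^2-(\Box\zeta)^2]$ and
$a_8(\partial^i\partial^j-\eta^{ij}\Box)(\partial\zeta)^2$. So $a_5=a_8=0$.
\item For flat $h^{(0)}$, at order $t^3$, the dilaton variation is
$-4a_6\,\partial_i[(\partial\zeta)^2\partial^i\zeta]$. So $a_6=0$.
\end{enumerate}
Only a null term and $a_9C_2^2$ remain, which proves (iii).

\medskip
We can now prove (\ref{key}). If $\tilde f$ vanishes on $C=0$, then so does
the variation of $\tilde fC$, and we may subtract such a term without
affecting the hypothesis. Suppose first that $f$ has top weight $m>n-2$. The
top-weight part of $I-fC$ is then $-f_mC_2$. By (i) its variation vanishes on
$C_2=0$, and by (ii) so does $f_m$. By (i) again, $f_m$ is the top-weight part
of some $\tilde f$, and subtracting it lowers the weight of $f$.

We may therefore assume that $I-fC$ has weight at most $n$. By (i) and (iii),
its top-weight part is a multiple of $C_2$ plus a null term. By (ii) the
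multiplier vanishes on $C_2=0$, so it is the top-weight part of some
$\tilde f$. Subtracting $\tilde fC$ and the null term lowers the weight, and
induction gives (\ref{key}).

Fix a linear complement ${\cal N}$ to the trivial scalars. We say that
$B=\sum_{n\ge1}\ell^nB_n$ is in {\it normal form} if every $B_n$ lies in
${\cal N}$. Null terms do not affect the equations, so by (\ref{shift}) every
completed action can be brought to normal form.

Suppose that a displacement $\epsilon$ carries the solutions for a normal form
$B'$ into those for a normal form $B$, and that $B$ and $B'$ first differ at
order $\ell^N$. Only the values of $\epsilon$ on the solutions for $B'$
matter, so we may take $\epsilon=\ell^Mf+\dots$ to be intrinsic. These
solutions obey both their own junction conditions and those of the displaced
action. By Section~2, their leading brane data include all analytic solutions
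of $C=0$. Hence the difference (\ref{DQ}) between the two junction conditions
vanishes on $C=0$.

If $M<N$, the induced Lagrangians first differ by $\ell^MfC$. Then (ii) and
(i) give $f=\sum A_p\cdot C_{(p)}$. We subtract
$\ell^M\sum A_p\cdot{\cal C}'_{(p)}$ from $\epsilon$, where ${\cal C}'$ is the
full constraint for $B'$. This does not change $\epsilon$ on solutions, and it
raises $M$. We may thus take $M=N$, with $f$ possibly zero. The first
difference is now $B_N-B_N'+fC$, and (\ref{key}) shows that $B_N-B'_N$ is
trivial. It also lies in ${\cal N}$, so it vanishes, which is a contradiction.
We have proved:

\medskip\noindent
{\bf (C)} {\it Fix the bulk Lagrangian and the leading tension $W$. Every
parity-even brane action without matter has, after a displacement, the same
solutions as an action in normal form. No displacement carries the solutions
of one normal form into those of a different one. At each order in $\ell$, the
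independent brane couplings are therefore the intrinsic scalars modulo null
terms and multiples of $\hR-\frac12(D\phi)^2-U$.}
\medskip

In particular, consider a first correction with at most two derivatives,
\[
B=r(\phi)\hR-\tfrac12Z(\phi)(D\phi)^2-w(\phi)~.
\]
By the bound on the weight in (\ref{key}), it is trivial only if it equals
$r(\phi)C$. A complete set of invariants is thus
\begin{equation}
Z_*=Z-r~,\qquad w_*=w-rU~.\label{invariants}
\end{equation}
At four derivatives, the same bound and the six tests show that the new
invariants are $a_1',a_2,\dots,a_6$ of (\ref{four}).

\section{Warped Geometries, Induced Curvature and the Status of the Crossover
Scale}

We return to the problem of~\cite{MP}. The bulk correction is
\begin{equation}
\lambda(\phi)\big(R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}
+\beta R_{\mu\nu}R^{\mu\nu}+\gamma R^2\big)
+{\cal V}\big(\phi,(\nabla\phi)^2\big)~,\label{quad}
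\end{equation}
with $\lambda$ and ${\cal V}$ of order $\alpha'$. The brane Lagrangian is
$2K-W$, with no corrections. The leading Einstein equation is
$R_{\mu\nu}=\rho_{\mu\nu}$, where
$\rho_{\mu\nu}=\frac12\nabla_\mu\phi\nabla_\nu\phi+\frac13Vg_{\mu\nu}$ has
trace $\rho$. Define
\begin{align}
Y_{\mu\nu}&=\lambda\big[(\beta+4)(R_{\mu\nu}+\rho_{\mu\nu})
+(\gamma-1)(R+\rho)g_{\mu\nu}\big]~,\nonumber\\
X_{\mu\nu}&=-Y_{\mu\nu}+\tfrac13g_{\mu\nu}Y^\sigma{}_\sigma~,\label{X}
\end{align}
so that $E\cdot X=(R^{\mu\nu}-\rho^{\mu\nu})Y_{\mu\nu}$. With no integration
by parts, (\ref{quad}) equals
\[
\lambda R^2_{GB}+{\cal V}
+\lambda\big[(\beta+4)\rho_{\mu\nu}\rho^{\mu\nu}+(\gamma-1)\rho^2\big]
+E\cdot X~.
\]
By (B), to order $\alpha'$ the metric $g'=g+X$ is governed by the Gauss-Bonnet
bulk action, with the brane Lagrangian still equal to $2K-W$.

The standard Gauss-Bonnet brane world also contains the Myers
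term~\cite{Myers,Davis}. We take it as our reference,
\[
\Lambda_{\rm ref}=2K-W+4\lambda\Big(KK_{ij}K^{ij}
-\tfrac23K^i{}_jK^j{}_lK^l{}_i-\tfrac13K^3-2\hat G^{ij}K_{ij}\Big)~.
\]
Inserting $K_{ij}=kh_{ij}$ in (\ref{B}), we find
\begin{equation}
\boxed{\ B=-8\lambda k\,\hR+32\lambda k^3~,\qquad k=W(\phi)/6~.\ }
\label{induced}
\end{equation}
This holds on every background, and for a running dilaton. It confirms the
qualitative claim of~\cite{MP} that curvature is induced. The coefficient,
however, contains neither $\beta$ and $\gamma$ nor the parameters of the
redefinition. The invariants (\ref{invariants}) are
\begin{equation}
Z_*=8\lambda k~,\qquad w_*=8\lambda k\,(U-4k^2)~.
\end{equation}
Any brane terms of order $\alpha'$ in the original action simply add their
values on $\Gamma$ to (\ref{induced}).

The four-dimensional Planck mass provides a check. We drop the dilaton and
take $ds^2=dy^2+e^{2\mu y}h_{ij}(x)dx^idx^j$, with $\mu=k+O(\lambda)$. The
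terms linear in $\hR$ in the three invariants of (\ref{quad}) are $-4\mu^2$,
$-8\mu^2$ and $-40\mu^2$ times $e^{-2\mu y}\hR$. The surface term
(\ref{completion}) vanishes on this metric at first order. Integrating over
both sides, we obtain in the original scheme
\begin{equation}
M_4^2=\frac{M_s^3}{\mu}\Big[1-4\lambda\mu^2(1+2\beta+10\gamma)\Big]~.
\label{M4}
\end{equation}
In the Gauss-Bonnet scheme the bulk and Myers terms give
$M_s^3(1+4\lambda\mu'^2)/\mu'$, and (\ref{induced}) adds
$-16\lambda\mu'M_s^3$. So $M_4'^2=M_s^3(1-12\lambda\mu'^2)/\mu'$. On the
background, (\ref{X}) is the rescaling $g'=(1+x)g$, with
$x=-\frac{16}3\lambda\mu^2(\beta+5\gamma-1)$. Thus $\mu'=(1-\frac x2)\mu$, and
$(1+x)M_4'^2$ reproduces (\ref{M4}). No room is left for a further term
depending on $b_1$ and $b_2$.

By (\ref{invariants}), the coefficient $r$ of $\hR$ has no invariant meaning
by itself. It does have physical effects, but other couplings reproduce them.
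For brane matter with stress tensor $T_{ij}$, not coupled to the dilaton,
(\ref{C}) and (\ref{shift}) give at first order the equivalence
\begin{equation}
r\hR\ \simeq\ r\Big[\tfrac12(D\phi)^2+U-kT
-\tfrac14\big(T_{ij}T^{ij}-\tfrac13T^2\big)\Big]~.
\end{equation}
The term $-rkT$ rescales the masses on the brane. This changes their ratio to
$M_4$ just as $r\hR$ does.

It is instructive to see where $r$ reappears when the right-hand side
vanishes. Take an Einstein bulk with no dilaton, no matter and $U=0$, and let
\[
B=r\hR+c\,\big(\hR_{ij}\hR^{ij}-\tfrac13\hR^2\big)+\dots~,
\]
where the dots have six or more derivatives. We include $B$ in $\Lambda_0$ and
apply (\ref{shift}) to an infinitesimal constant displacement $ds$. This gives
the Hamilton-Jacobi flow of~\cite{dBVV,LMS},
\[
\partial_sB=\hR+2k\,t^i{}_i+t_{ij}t^{ij}-\tfrac13(t^i{}_i)^2~,\qquad
t^{ij}=\frac{\delta B}{\delta h_{ij}}=-r\hat G^{ij}+\dots
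\]
The variation of the $c$ term is traceless, so $\partial_sr=1+2kr$ and
$\partial_sc=r^2$. Flowing to $r=0$ leaves
\begin{equation}
c_*=c-\int_0^r\frac{r'^2\,dr'}{1+2kr'}=c-\frac{r^3}3+\frac{kr^4}{2}-\dots
\end{equation}
For $k=0$ this can be verified directly. A transverse traceless mode
$\cos(my-\delta)$ of mass $m$ obeys the junction condition
$\tan\delta=rm+cm^3$. Hence $\delta=rm+(c-\frac13r^3)m^3+\dots$. The first
term shifts the origin of $y$, and the second is $c_*m^3$.

\section{Conclusions and Discussion}

We have shown that a thin brane is compatible with arbitrary higher-derivative
corrections, and with the full freedom of local field redefinitions, to all
orders in $\alpha'$. The Gauss-Bonnet scheme is convenient, but it is not
needed for junction conditions to exist. The recursion (\ref{defQ}) applies
equally to corrections quartic in the Weyl tensor.

The scheme dependence found in~\cite{MP} disappears once the whole action is
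transformed. What remains at order $\alpha'$ is the definite induced term
(\ref{induced}). Its curvature part can in turn be traded for other couplings
by displacing the brane, so it does not introduce an independent scale. For a
brane without matter, result (C) identifies all the couplings which cannot be
traded away.

Our statements are classical, and concern formal expansions in $\ell$. They do
not address the exact higher-derivative equations studied in~\cite{Senovilla},
or the removal of a crossover length too large to be expanded in, as
in~\cite{DGP}. Results (A) and (B) allow any brane matter. Result (C) assumes
that there is none, and it does not identify branes related by a global
symmetry of the bulk. Finally, the bulk action does not determine the values
of the independent brane couplings. For a given string construction they must
be matched to amplitudes in the presence of the brane, as in~\cite{CLR}, and
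(C) specifies which combinations such a matching can determine.

\end{document}
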